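\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
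\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\title{\Large\bfseries Sharp influence bounds for convex sets on the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the largest average sensitivity of a Boolean function of $n$ variables that tests whether $d$ linear forms fall in a convex subset of $\R^d$. For all $n\geq d$, it equals $d+d^{1/4}\sqrt n$ up to absolute constants. The coefficients of the forms and the convex set are arbitrary. This is the counterpart on the discrete cube of the theorem of Ball and Nazarov on the maximal Gaussian perimeter. The upper bound comes from an estimate for individual influences. It extends to sums of independent random vectors with no moment assumptions and gives the optimal order of their noise sensitivity. As applications, we prove a Littlewood--Offord inequality for sets in convex position that is effective whenever $d=o(n)$, and an agnostic learning bound for convex sets of low intrinsic dimension.
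\end{abstract}

\section{Introduction}

How large the boundary of a convex set can be is a basic question in high-dimensional probability. The answer controls anti-concentration, stability under noise, and approximation by polynomials. For the Gaussian measure its order has long been known. Sums of independent signs are harder to treat. Their coefficients may be spread over many scales, and a convex set may exploit their arithmetic structure.

Let $\xi$ be uniformly distributed on $\cube$, and let $x^{\{i\}}$ be the point $x$ with its $i$th sign reversed. The influences and the average sensitivity of $f:\cube\to\{0,1\}$ are
\[
\Inf_i(f):=\P\bigl(f(\xi)\neq f(\xi^{\{i\}})\bigr),
\qquad
\AS(f):=\sum_{i=1}^n\Inf_i(f).
\]
We study the class $\cC_{n,d}$ of functions
\begin{equation}\label{eq:class}
f(x)=\one_K(S(x)),\qquad S(x):=\sum_{i=1}^n x_ia_i,
\end{equation}
where $a_1,\dots,a_n\in\R^d$ and $K\subset\R^d$ is convex. Equivalently, $f$ is an intersection of any number of halfspaces whose normals span a space of dimension at most $d$. The Gaussian analogue of $\AS(f)/\sqrt n$ is the Gaussian perimeter $\Gamma(K)$, the integral of the standard normal density over $\partial K$. \citet{Ball1993} showed that every convex body $K\subset\R^d$ satisfies
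\begin{equation}\label{eq:ball}
\Gamma(K)\leq 4d^{1/4},
\end{equation}
and \citet{Nazarov2003} constructed polytopes that attain this order.

The other standard bounds on the Gaussian perimeter now have sharp versions on the cube. A halfspace has average sensitivity $O(\sqrt n)$ \citep{GL1994}, and \citet{Peres2004} obtained the matching bound for its noise sensitivity. For an intersection of $k\geq2$ halfspaces, \citet{Kane2014} proved
\begin{equation}\label{eq:kane}
\AS(f)\leq C\sqrt{n\log k},
\end{equation}
which corresponds to a Gaussian estimate of Nazarov; see \citet{KOS2008}. For polynomial threshold functions, the Gaussian bound is due to \citet{Kane2011}. Its discrete version, the asymptotic Gotsman--Linial conjecture, is proved in a recent preprint of \citet{OpenAI2026}.

To our knowledge, the discrete version of \eqref{eq:ball} has remained open. Kane's proof of \eqref{eq:kane} applies to intersections of $k$ unate functions. Since the normals in \eqref{eq:class} have at most $(2en/d)^d$ sign patterns, it yields
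\begin{equation}\label{eq:old}
\AS(f)\leq C\sqrt{dn\log(2n/d)},\qquad f\in\cC_{n,d},\quad n\geq d.
\end{equation}
This is the best general bound that we can extract from the literature, and it is not of order $\sqrt n$ even when $d$ is fixed. \citet{BBH2024} found the exponent $1/4$ in one particular discrete model: the maximal influence of a convex subset of $\{-1,0,1\}^d$ lies between $cd^{3/4}$ and $Cd^{3/4}(\log d)^{1/4}$. Their argument relies on the coordinate structure of the ternary cube. Berry--Esseen bounds over convex sets \citep{Bentkus2005,Ling2026} do not settle the matter, because the Lyapunov ratio is at least $d^{3/2}/\sqrt n$ and need not be small at all.

Two things are therefore to be decided. The first is whether the factor $d^{1/4}$ survives, with no logarithmic loss, for arbitrary coefficients. The second is the size of the purely discrete correction. Some correction is needed, since every subset of $\{-1,1\}^d$ is cut out by a convex set, and hence $\cC_{n,d}$ contains the parity of $d$ variables.

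We resolve both points by proving that
\begin{equation}\label{eq:main}
c\bigl(d+d^{1/4}\sqrt n\bigr)\leq\max_{f\in\cC_{n,d}}\AS(f)\leq C\bigl(d+d^{1/4}\sqrt n\bigr),\qquad n\geq d\geq1.
\end{equation}
Thus parities and polytopes of Nazarov's type together give the extremal order in the whole range. The upper bound holds for sums of arbitrary independent random vectors, and it extends Peres's theorem from halfspaces to all convex sets with the optimal dependence on $d$. We use it to obtain a Littlewood--Offord inequality in growing dimension for the problem of \citet{FKS2023}, and to learn $\cC_{n,d}$ agnostically.

For the proof, we perturb the flip rates of the random walk on the cube so that $S$ becomes nearly a martingale. The uniform measure remains invariant up to an error of order $\sqrt d$. We compare this error with the probability that a walk which has just left $K$ stays beyond a separating hyperplane. The idea of combining a driftless walk with the fluctuation theorem of \citet{SA1954} is due to \citet{BBH2024}, in whose model such a walk is directly available. For general coefficients the martingale property is not enough, because rare large jumps can hide a drift in the small ones. Our main step is to construct one set of rates that makes the drift small in every direction and at every scale.

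In what follows, $c,C>0$ are absolute constants that may differ between occurrences. We write $[n]=\{1,\dots,n\}$, $u\wedge v=\min\{u,v\}$ and $u^{\pm}=\max\{\pm u,0\}$. The Euclidean norm is $|\cdot|$ and the Frobenius norm is $\|\cdot\|_{\mathrm F}$. For a vector $w$ and an index set $B$, the vector $w_B$ agrees with $w$ on $B$ and vanishes elsewhere.

Section~\ref{sec:main} contains the upper and lower bounds, and Section~\ref{sec:app} the two applications. They are proved in Sections~\ref{sec:proof} and~\ref{sec:other}, respectively. Appendix~\ref{app} supplies the proofs of three auxiliary results.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:upper}
Let $f\in\cC_{n,d}$, and let $\Inf_{(k)}(f)$ be the $k$th largest of its influences. Then, for every $1\leq k\leq n$,
\begin{equation}\label{eq:individual}
\Inf_{(k)}(f)\leq C\Bigl(\frac{d^{1/4}}{\sqrt k}+\frac{d^2}{k^2}\Bigr).
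\end{equation}
In particular,
\begin{equation}\label{eq:upper}
\AS(f)\leq C\bigl(d+d^{1/4}\sqrt n\bigr).
\end{equation}
\end{theorem}

\begin{remark}
For $n\geq d^{3/2}$, the bound \eqref{eq:upper} has the Gaussian order $d^{1/4}\sqrt n$ and improves \eqref{eq:old} by a factor $d^{1/4}\sqrt{\log(2n/d)}$. For $d\leq n\leq d^{3/2}$, it shows that the extra $n-d$ variables raise the maximal average sensitivity by at most a constant factor. We do not claim that the exponent $2$ in \eqref{eq:individual} is optimal.
\end{remark}

Because Theorem~\ref{thm:upper} is uniform in the coefficients, it passes to general independent summands. Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$, and let $(X_i')$ be an independent copy of $(X_i)$. Put
\[
W:=\sum_{i=1}^nX_i,\qquad W^{\{i\}}:=W-X_i+X_i'.
\]
For $0<\gamma\leq1$, form $W^{(\gamma)}$ from $W$ by replacing each $X_i$ with $X_i'$, independently with probability $\gamma$.

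\begin{corollary}\label{cor:upper}
For every Borel convex set $K\subset\R^d$ and every $0<\gamma\leq1$,
\begin{align}
\sum_{i=1}^n\P\bigl(\one_K(W)\neq\one_K(W^{\{i\}})\bigr)&\leq C\bigl(d+d^{1/4}\sqrt n\bigr),\label{eq:general}\\
\P\bigl(\one_K(W)\neq\one_K(W^{(\gamma)})\bigr)&\leq C\bigl(d\gamma+d^{1/4}\sqrt\gamma\bigr).\label{eq:noise}
\end{align}
\end{corollary}

The summands here need not be identically distributed, symmetric, nondegenerate or integrable. Our second theorem shows that neither term in \eqref{eq:upper} can be reduced, which completes \eqref{eq:main}.

\begin{theorem}\label{thm:lower}
For all $n\geq d\geq1$, there is $f\in\cC_{n,d}$ such that
\[
\AS(f)\geq c\bigl(d+d^{1/4}\sqrt n\bigr).
\]
\end{theorem}

The noise sensitivity bound is likewise optimal for every dimension and every noise level.

\begin{corollary}\label{cor:lower}
For all $d\geq1$ and $0<\gamma\leq1$, there are a sum $W=\sum_i\xi_ia_i$ in $\R^d$ and a closed convex set $K$ such that
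\[
\P\bigl(\one_K(W)\neq\one_K(W^{(\gamma)})\bigr)\geq c\min\bigl\{1,\ d\gamma+d^{1/4}\sqrt\gamma\bigr\}.
\]
\end{corollary}

\section{Applications}\label{sec:app}

We give two consequences of the upper bound, one in anti-concentration and one in learning theory. Both depend on the absence of assumptions on the coefficients.

\subsection{The Littlewood--Offord problem for sets in convex position}

If $a_1,\dots,a_n$ are nonzero, the theorem of \citet{Erdos1945} shows that $S(\xi)$ takes any given value with probability $O(n^{-1/2})$. \citet{FKS2023} asked which sets may replace the single value. A set $\Sigma\subset\R^d$ is in \emph{convex position} if none of its points is a convex combination of the others; the boundary of a strictly convex body is an example. For such sets they proved $\P(S(\xi)\in\Sigma)\leq C_dn^{-d/2^d}$ and conjectured the bound $n^{-1/2+o(1)}$ for fixed $d$. \citet{GK2025} confirmed this in the sharp form
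\begin{equation}\label{eq:GK}
\P(S(\xi)\in\Sigma)\leq\bigl(2\sqrt{2/\pi}+o_d(1)\bigr)n^{-1/2},\qquad d\text{ fixed},\quad n\to\infty.
\end{equation}
Their proof uses inverse Littlewood--Offord theory and lattice point counting. The following bound is uniform in the dimension.

\begin{theorem}\label{thm:LO}
Let $a_1,\dots,a_n\in\R^d$ be nonzero, and let $\Sigma\subset\R^d$ be in convex position. Then
\[
\P\Bigl(\sum_{i=1}^n\xi_ia_i\in\Sigma\Bigr)\leq C\Bigl(\frac{d^{1/4}}{\sqrt n}+\frac{d^2}{n^2}\Bigr).
\]
\end{theorem}

\begin{remark}
The conjectured bound $n^{-1/2+o(1)}$ thus holds whenever $d=n^{o(1)}$. The probability tends to zero whenever $d=o(n)$, while it can equal one when $d=n$. For fixed $d$, \eqref{eq:GK} has the better constant, and we do not know whether the factor $d^{1/4}$ is needed in Theorem~\ref{thm:LO}.
\end{remark}

\subsection{Agnostic learning of convex sets of low intrinsic dimension}

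An agnostic learner receives independent copies of a pair $(\xi,Y)$, where the label $Y\in\{0,1\}$ is arbitrary. With high probability it must return a predictor whose error exceeds that of the best function in a given class by at most $\eta$. If every function in the class is within $\eta/2$ in $L_1$ of a polynomial of degree $D$, then the regression algorithm of \citet{KKMS2008} does this in time $\mathrm{poly}(n^D,1/\eta)$.

For Gaussian inputs and convex sets depending on $d$ directions, \eqref{eq:ball} gives $D=O(\sqrt d\,\eta^{-2}\log(1/\eta))$; see \citet{KOS2008} and \citet{PSW2026}. On the cube we obtain the same degree whenever $\eta\leq d^{-1/2}$.

\begin{theorem}\label{thm:learn}
Let $0<\eta\leq1/2$. For every $f\in\cC_{n,d}$ there is a polynomial $Q$ of degree at most
\[
D=C\Bigl(\frac d\eta+\frac{\sqrt d}{\eta^2}\Bigr)\log\frac1\eta
\]
such that $\E|f(\xi)-Q(\xi)|\leq\eta/2$. Hence $\cC_{n,d}$ is agnostically learnable under the uniform distribution, with excess error $\eta$, in time $\mathrm{poly}(n^D,1/\eta)$.
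\end{theorem}

\section{Proof of main results}\label{sec:proof}

We first construct the perturbed random walk and state the estimates that we need for it. The upper bounds are then proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\subsection{Preliminary lemmas and propositions}\label{sec:prelim}

Fix $a_1,\dots,a_n\in\R^d$, and let
\[
V:=\bigl\{(\la v,a_i\ra)_{i\in[n]}:v\in\R^d\bigr\}\subset\R^n.
\]
In this subsection we assume that $m:=n/d\geq m_0$, where $m_0$ is a sufficiently large absolute constant. The constants in the statements of this subsection do not change when $m_0$ is increased. Set
\begin{gather*}
\varepsilon:=m^{-1/16},\qquad\delta:=\varepsilon^4,\qquad p:=\max\{\sqrt d,\ nm^{-4}\},\\
g:=d+\lceil d\delta^{-2}\rceil,\qquad J:=\lceil5\delta^{-1}\log m\rceil.
\end{gather*}
Then $\varepsilon\leq1/4$, $p\leq n$, $J+1\leq m$, and $Jg\leq Cdm^{3/4}\log m\leq n/2$.

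The first lemma is a known property of rectangular submatrices of maximal volume; see \citet{MO2018}. Its short proof is recalled in Appendix~\ref{app:volume}.

\begin{lemma}\label{lem:volume}
Every $N\subset[n]$ with $|N|\geq g$ has a subset $G$ of size $g$ such that $|w_i|\leq\delta|w_G|$ for all $w\in V$ and $i\in N\setminus G$.
\end{lemma}

Start from $I_0:=[n]$ and apply the lemma $J$ times. This gives sets $G_j\subset I_{j-1}$ and $I_j:=I_{j-1}\setminus G_j$ such that $|I_J|\geq n/2$ and
\begin{equation}\label{eq:dominate}
|w_i|\leq\delta|w_{G_j}|,\qquad w\in V,\quad i\in I_j,\quad1\leq j\leq J.
\end{equation}
Coordinates that are removed early will be flipped slowly. Define
\[
\theta_0:=(1-\delta)^J,\qquad\theta_j:=\delta(1-\delta)^{J-j}\quad(1\leq j\leq J),\qquad
\mu_i:=\sum_{j=0}^J\theta_j\one\{i\in I_j\}.
\]
We have $\sum_{j=0}^J\theta_j=1$ and $\theta_0\leq m^{-5}$. Also $\mu_i=1$ on $I_J$ and $\mu_i=(1-\delta)^{J-j+1}$ on $G_j$. Consequently,
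\begin{equation}\label{eq:weights}
\sum_{j=1}^J\theta_j\one\{i\in G_j\}\leq2\delta\mu_i,\qquad
\sum_{j=1}^J\theta_j\one\{i\in I_{j-1}\}\leq2\mu_i.
\end{equation}

We next correct the rates $\mu_i$ so as to cancel the drift of $S$. For $1\leq j\leq J$, let $\Omega_j$ be the diagonal matrix with entries $1$ on $I_j$, $\sqrt\delta$ on $G_j$, and $0$ elsewhere. Let $P_j$ be the orthogonal projection of $\R^n$ onto $\Omega_jV$, and put
\[
z^j(x):=Z_jx:=\Omega_jP_jx_{I_j},\qquad y^j(x):=x_{I_j}-z^j(x).
\]
Both vectors are supported on $I_{j-1}$. The matrix $Z_j$ has operator norm at most $1$ and rank at most $d$. For $w\in V$ we have $\la z^j(x),w\ra=\la x_{I_j},\Omega_jw\ra=\la x_{I_j},w\ra$, so that
\begin{equation}\label{eq:orth}
y^j(x)\perp V.
\end{equation}
For $x\in\cube$ and $F:\cube\to\R$, define
\[
\lambda_i(x):=\mu_i-x_i\sum_{j=1}^J\theta_jz^j_i(x),\qquad
\cL F(x):=\sum_{i=1}^n\lambda_i^+(x)\bigl\{F(x^{\{i\}})-F(x)\bigr\}.
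\]
Unusually large corrections are recorded by
\[
\rho_i(x):=\sum_{j=1}^J\theta_j|z^j_i(x)|\one\{|z^j_i(x)|>\varepsilon\},\qquad\rho(x):=\sum_{i=1}^n\rho_i(x).
\]
It follows from \eqref{eq:weights} that
\begin{equation}\label{eq:rates}
|\lambda_i-\mu_i|\leq2\varepsilon\mu_i+\rho_i,\qquad\lambda_i^-\leq\rho_i.
\end{equation}
The next lemma says that $\rho$ is negligible and that the uniform measure is approximately invariant for $\cL$.

\begin{lemma}\label{lem:invariant}
We have $\E\rho(\xi)\leq nm^{-10}$, and $\E\cL F(\xi)\leq4p$ for every $F:\cube\to[0,1]$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis. If $i\in I_j$ and $v=\Omega_jw$ with $w\in V$, then \eqref{eq:dominate} gives $v_i^2\leq\delta^2|w_{G_j}|^2\leq\delta|v|^2$. Hence $|P_je_i|^2\leq\delta$. If $i\notin I_j$, then $(\Omega_j)_{ii}^2\leq\delta$. Thus every row of $Z_j$ has squared norm at most $\delta$. The inequalities of Cauchy--Schwarz and Hoeffding give
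\[
\E\bigl[|z^j_i(\xi)|\one\{|z^j_i(\xi)|>\varepsilon\}\bigr]
\leq\sqrt{2\delta}\,e^{-\varepsilon^2/(4\delta)}=\sqrt{2\delta}\,e^{-m^{1/8}/4}\leq m^{-10},
\]
which proves the first claim.

Let $A=\sum_{j=1}^J\theta_jZ_j$, so that $\|A\|_{\mathrm F}\leq\sqrt d$ and $\lambda_i(x)=\mu_i-A_{ii}-\sum_{l\neq i}A_{il}x_ix_l$. Since the pair $(\xi,\xi^{\{i\}})$ is exchangeable,
\begin{align*}
\sum_{i=1}^n\E\bigl[\lambda_i(\xi)\{F(\xi^{\{i\}})-F(\xi)\}\bigr]
&=\sum_{i=1}^n\E\bigl[F(\xi)\{\lambda_i(\xi^{\{i\}})-\lambda_i(\xi)\}\bigr]\\
&=2\,\E\Bigl[F(\xi)\sum_{i\neq l}A_{il}\xi_i\xi_l\Bigr]\leq2\sqrt2\,\|A\|_{\mathrm F}\leq3\sqrt d.
\end{align*}
By \eqref{eq:rates}, replacing $\lambda_i$ with $\lambda_i^+$ adds at most $\E\rho(\xi)\leq p$.
\end{proof}

In each direction, we shall compare $\cL$ with a symmetric walk on the line. For $w\in V$ and $\phi:\R\to\R$, let
\[
\cG_w\phi(t):=\frac12\sum_{i=1}^n\mu_i\bigl\{\phi(t+w_i)+\phi(t-w_i)-2\phi(t)\bigr\},\qquad
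\Psi(w):=\sum_{i=1}^n\mu_i(w_i^2\wedge1).
\]
We need a gambler's ruin estimate for this walk. Bounds of this kind are known for symmetric L\'evy processes; see, for example, \citet{BGR2015}. A direct proof of the form used here is given in Appendix~\ref{app:ruin}.

\begin{lemma}\label{lem:ruin}
Let $w\in V\setminus\{0\}$ and $b>1$. Put $R=\Psi(w)/\Psi(w/b)$, $c_1=1/2000$, and $q=c_1\Psi(w)R^{-3/2}$. There is a nondecreasing function $u:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[b,\infty)$, such that
\[
u(1)\geq c_1R^{-1/2}\qquad\text{and}\qquad\cG_wu\geq qu\quad\text{on }(-\infty,b).
\]
\end{lemma}

Fix once and for all a nondecreasing function $\Phi\in C^3(\R)$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The following comparison is the central estimate of the paper, and it is proved in Appendix~\ref{app:drift}. Since $w$ may be rescaled freely, one set $\cE$ serves all directions and all scales.

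\begin{proposition}\label{prop:drift}
There is a set $\cE\subset\cube$ with $\P(\xi\notin\cE)\leq m^{-4}$ such that, for all $x\in\cE$, $w\in V$ and $t\in\R$,
\[
\Bigl|\sum_{i=1}^n\lambda_i^+(x)\bigl\{\Phi(t-x_iw_i)-\Phi(t)\bigr\}-\cG_w\Phi(t)\Bigr|\leq C\varepsilon\bigl\{\Psi(w)+p\bigr\}.
\]
\end{proposition}

Finally, we record the maximum principle for $\cL$. For $q>0$ and $B\subset\cube$,
\begin{equation}\label{eq:max}
(\cL-q)F_1\geq(\cL-q)F_2\text{ on }B\ \text{ and }\ F_1\leq F_2\text{ off }B
\quad\Longrightarrow\quad F_1\leq F_2.
\end{equation}
Indeed, a positive maximum of $F_1-F_2$ would be attained in $B$, and $(\cL-q)(F_1-F_2)$ would be negative there.

\subsection{Proofs of Theorem \ref{thm:upper} and Corollary \ref{cor:upper}}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The theorem reduces to the following statement. For any $n$ and any $a_1,\dots,a_n\in\R^d$, there is a nonempty set $I\subset[n]$, depending only on these vectors, such that for every convex $K$ the function \eqref{eq:class} satisfies
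\begin{equation}\label{eq:average}
\frac1{|I|}\sum_{i\in I}\Inf_i(f)\leq C\Bigl(\frac{d^{1/4}}{\sqrt n}+\frac{d^2}{n^2}\Bigr).
\end{equation}
To deduce \eqref{eq:individual}, keep the $k$ most influential coordinates and condition on the others. Conditioning only translates $K$, so the set $I$ chosen for these $k$ vectors does not depend on the conditioning. Averaging \eqref{eq:average}, with $k$ in place of $n$, gives \eqref{eq:individual}. Summing over $k>d$ and bounding the other influences by $1$ gives \eqref{eq:upper}.

If $n/d<m_0$, then \eqref{eq:average} is trivial with $I=[n]$. Assume that $n/d\geq m_0$, use the notation of Section~\ref{sec:prelim}, and take $I=I_J$. Let $\cK=f^{-1}(1)$, which we may assume to be nonempty, and let $\cD=\cE\setminus\cK$. Define $H:\cube\to\R$ by
\begin{equation}\label{eq:H}
H=0\ \text{ on }\cK,\qquad(\cL-p)H=-p\ \text{ on }\cD,\qquad H=1\ \text{ elsewhere}.
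\end{equation}
By \eqref{eq:max}, the corresponding homogeneous system has only the zero solution, so $H$ exists and is unique. Comparison with constants gives $0\leq H\leq1$. In probabilistic terms, $H$ is the chance that the walk avoids $\cK$ until it leaves $\cE$ or an exponential clock of rate $p$ rings. We shall prove that
\begin{equation}\label{eq:escape}
H(x)\geq c\sqrt{p/n}\qquad\text{for every }x\notin\cK.
\end{equation}

Assume \eqref{eq:escape} for the moment, with $c\leq1$. By \eqref{eq:rates}, $\lambda_i^+\geq1/2-\rho_i$ for $i\in I$. Hence, for $x\in\cK$,
\[
\cL H(x)=\sum_{i=1}^n\lambda_i^+(x)H(x^{\{i\}})\geq\frac c2\sqrt{p/n}\sum_{i\in I}\one\{x^{\{i\}}\notin\cK\}-\rho(x).
\]
On $\cD$ we have $\cL H\geq-p$. The remaining points lie outside $\cE$, and there $\cL H\geq-\sum_i\lambda_i^+\geq-2n-\rho$. Take expectations, and note that $\P(\xi\in\cK,\ \xi^{\{i\}}\notin\cK)=\Inf_i(f)/2$. Lemma~\ref{lem:invariant} then yields
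\[
\frac c4\sqrt{p/n}\sum_{i\in I}\Inf_i(f)\leq4p+p+2nm^{-4}+\E\rho(\xi)\leq8p.
\]
Since $|I|\geq n/2$ and $\sqrt{p/n}=\max\{d^{1/4}n^{-1/2},m^{-2}\}$, this is \eqref{eq:average}.

We turn to \eqref{eq:escape}. Fix $x^0\notin\cK$. The point $S(x^0)$ lies outside the polytope $\conv S(\cK)\subset K$ and can be strictly separated from it. Thus there are $w\in V\setminus\{0\}$ and $t_0\in\R$ such that
\[
h(x):=\tfrac12\la w,x\ra-t_0
\]
satisfies $h\leq0$ on $\cK$ and $h(x^0)>0$. Observe that $h(x^{\{i\}})=h(x)-x_iw_i$. For $r>0$, put
\[
\psi(r):=\Psi(w/r),\qquad\alpha(r):=\min\{H(x):h(x)\geq r\},
\]
where the minimum over the empty set is $1$. The function $\psi$ is continuous and nonincreasing, takes values in $(0,n]$, tends to zero at infinity, and satisfies $\psi(r)\leq4\psi(2r)$. We claim that
\begin{alignat}{2}
\alpha(r)&\geq c,&\qquad&\text{if }\psi(r)\leq p,\label{eq:last}\\
\alpha(r)&\geq c\sqrt{\psi(b)/\psi(r)}\;\alpha(b),&&\text{if }r\leq b\text{ and }p\leq\psi(r)\leq\varepsilon^{-1/4}\psi(b).\label{eq:step}
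\end{alignat}

\smallskip\noindent{\it (i) Proof of \eqref{eq:last}.}
Let $F=\Phi(h/r)$, which vanishes on $\cK$ and takes values in $[0,1]$. Taylor's formula gives $|\cG_{w/r}\Phi|\leq C\psi(r)\leq Cp$. By Proposition~\ref{prop:drift}, there is an absolute constant $C_1\geq1$ such that $(\cL-p)F\geq-C_1p$ on $\cD$. Now \eqref{eq:max} and \eqref{eq:H} give $H\geq F/C_1$, and therefore $\alpha(r)\geq1/C_1$.

\smallskip\noindent{\it (ii) Proof of \eqref{eq:step}.}
After multiplying $h$, $w$, $r$ and $b$ by the same factor, we may assume that $r=2$. Apply Lemma~\ref{lem:ruin} to $w$ and $b$, and note that
\begin{equation}\label{eq:R}
R=\frac{\psi(1)}{\psi(b)}\leq\frac{4\psi(r)}{\psi(b)}\leq4\varepsilon^{-1/4}.
\end{equation}
Outside a countable set, $u$ is the distribution function of a probability measure $\pi$. Let
\[
\widetilde u(t):=\int_0^1u(t-v)\Phi'(v)\,dv=\int_\R\Phi(t-v)\,\pi(dv).
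\]
The first expression shows that $0\leq\widetilde u\leq1$, that $\widetilde u=0$ on $(-\infty,0]$, that $\widetilde u\geq u(1)$ on $[2,\infty)$, and that $\cG_w\widetilde u\geq q\widetilde u$ on $(-\infty,b)$. The second allows us to integrate Proposition~\ref{prop:drift} against $\pi$. As $p\leq\psi(1)$, we obtain
\[
(\cL-q)(\widetilde u\circ h)\geq-C_2\varepsilon\psi(1)\qquad\text{on }B:=\{x\in\cD:h(x)<b\},
\]
where $C_2$ is an absolute constant. Therefore the function
\[
F:=\alpha(b)\bigl\{\widetilde u\circ h-C_2\varepsilon\psi(1)/q\bigr\}
\]
satisfies $(\cL-q)F\geq0$ on $B$, whereas $(\cL-q)H=-p(1-H)-qH\leq0$ there.

Off $B$ we have $F\leq H$. Indeed, $F\leq0$ on $\cK$, $F\leq1=H$ outside $\cK\cup\cD$, and $F\leq\alpha(b)\leq H$ on $\{h\geq b\}$. By \eqref{eq:max}, $F\leq H$ everywhere, and so
\[
\alpha(2)\geq\alpha(b)R^{-1/2}\bigl(c_1-C_2c_1^{-1}\varepsilon R^2\bigr).
\]
By \eqref{eq:R}, $\varepsilon R^2\leq16\varepsilon^{1/2}$, so the last factor is at least $c_1/2$ when $m_0$ is large. The first inequality in \eqref{eq:R} now gives \eqref{eq:step}.

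\smallskip\noindent{\it (iii) Proof of \eqref{eq:escape}.}
Let $r_0=h(x^0)$. As long as $\psi(r_l)>p$, choose $r_{l+1}>r_l$ with
\[
\psi(r_{l+1})=\max\{p,\ \varepsilon^{1/4}\psi(r_l)\}.
\]
Since $\psi(r_0)/p\leq m^4=\varepsilon^{-64}$, this process stops after at most $256$ steps. Apply \eqref{eq:step} at each step and \eqref{eq:last} at the end. The ratios telescope, and only a bounded number of constants is lost. Hence
\[
H(x^0)\geq\alpha(r_0)\geq c\min\bigl\{1,\sqrt{p/\psi(r_0)}\bigr\}\geq c\sqrt{p/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:upper}]
Take $\xi$ independent of all the summands, and let $a_i=(X_i-X_i')/2$ and $b_i=(X_i+X_i')/2$. The family $(b_i+\xi_ia_i,\ b_i-\xi_ia_i)_{i\leq n}$ has the same law as $(X_i,X_i')_{i\leq n}$. Conditionally on all $a_i$ and $b_i$, apply \eqref{eq:upper} to the convex set $K-\sum_ib_i$. This proves \eqref{eq:general}.

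For \eqref{eq:noise} we use the random partition argument of \citet{Peres2004}; see \citet{BOW2010} for product spaces. Let $N=\lfloor1/\gamma\rfloor\geq1/(2\gamma)$. Give the indices independent labels in $\{0,\dots,N\}$, each nonzero label having probability $\gamma$. Conditionally on the labels, $W$ is a sum of $N+1$ independent block sums. Unconditionally, resampling any one of the blocks $1,\dots,N$ produces a pair with the law of $(W,W^{(\gamma)})$. Applying \eqref{eq:general} to the block sums gives
\[
N\,\P\bigl(\one_K(W)\neq\one_K(W^{(\gamma)})\bigr)\leq C\bigl(d+d^{1/4}\sqrt{N+1}\bigr),
\]
and \eqref{eq:noise} follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:lower}}\label{sec:lower}

The construction is a variant of the random polytope of \citet{Nazarov2003}, discrete forms of which appear in \citet{Kane2014} and \citet{BBH2024}. Random thresholds make the probabilities explicit.

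\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to attain each of the two terms separately. Take $a_1,\dots,a_d$ to be the standard basis of $\R^d$, let the other vectors vanish, and let $K$ be the convex hull of the even vertices of $\{-1,1\}^d$. Then $f$ is a parity and $\AS(f)=d$.

For the second term, let $k=\lfloor n/d\rfloor$ and $N=kd\geq n/2$. Divide $[N]$ into $d$ blocks of size $k$. Let $a_i$ be the $j$th basis vector for $i$ in the $j$th block, and let $a_i=0$ for $i>N$. Put $\beta=d^{1/4}/\sqrt N$, so that $k\beta^2=d^{-1/2}\leq1$. For $\sigma\in\{-1,1\}^d$ and $v\in\R^d$, define
\[
\pi_\sigma(v):=\frac{e^{\beta\la\sigma,v\ra}}{2^d(\cosh\beta)^N},\qquad
M(v):=\sum_\sigma\pi_\sigma(v)=\prod_{j=1}^d\frac{\cosh(\beta v_j)}{(\cosh\beta)^k}.
\]
Let $(E_\sigma)$ be independent standard exponential variables, and consider the random polyhedron
\[
K:=\{v\in\R^d:\pi_\sigma(v)\leq E_\sigma\text{ for all }\sigma\}.
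\]
Fix $x$ and an index $i$ in the $j$th block, and write $v=S(x)$ and $v'=S(x^{\{i\}})$. Then
\begin{equation}\label{eq:edge}
\P(v\in K,\ v'\notin K)=e^{-M(v)}(1-e^{-\nu}),\qquad
\nu:=\sum_\sigma\{\pi_\sigma(v')-\pi_\sigma(v)\}^+=\frac{(e^{2\beta}-1)M(v)}{1+e^{2\beta x_iv_j}}.
\end{equation}

Now let $v=S(\xi)$. We have $\E M(v)=1$. With $\zeta=\tanh^2\beta\leq\beta^2$, we also have
\[
\E M(v)^2=\Bigl\{\frac{(1+\zeta)^k+(1-\zeta)^k}2\Bigr\}^d\leq\{\cosh(k\zeta)\}^d\leq e^{dk^2\beta^4/2}\leq2.
\]
The Paley--Zygmund inequality gives $\P(M(v)\geq1/2)\geq1/8$. Moreover, $\P(M(v)>32)\leq1/32$ and $\P(\beta|v_j|>6)\leq1/36$. So with probability at least $1/16$, both $1/2\leq M(v)\leq32$ and $\beta|v_j|\leq6$ hold. On this event the probability in \eqref{eq:edge} is at least $c\beta$. Summing over $i\leq N$, we find that the mean of $\AS(f)$ over the choice of $K$ is at least $cN\beta\geq cd^{1/4}\sqrt n$. Some realization of $K$ therefore has the required property.
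\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
Let $n=\lfloor1/\gamma\rfloor$, and take the example $f$ just constructed in dimension $d\wedge n$, embedded in $\R^d$. Resampling reverses each sign with probability $\gamma/2$. The probability that the $i$th sign alone is reversed is $(\gamma/2)(1-\gamma/2)^{n-1}\geq\gamma/4$. Hence the probability in the corollary is at least $\gamma\AS(f)/4$. This is at least $c$ if $n\leq d$, and at least $c(d\gamma+d^{1/4}\sqrt\gamma)$ otherwise.
\end{proof}

\section{Proofs of other results}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:LO}}

We pass from influences to anti-concentration, as \citet{MNV2016} and \citet{FKS2023} do for polynomials and semialgebraic sets. We may assume that $\Sigma$ is finite, since $S$ takes finitely many values. Let $\Sigma'$ be a uniformly random subset of $\Sigma$, and let $K=\conv(\Sigma)\setminus\Sigma'$. Every point of $\Sigma$ is an extreme point of $\conv(\Sigma)$, so $K$ is convex.

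Suppose that $S(x)\in\Sigma$. Since $a_i\neq0$, we have $S(x^{\{i\}})\neq S(x)$. Thus $\one_K(S(x))$ is a fair random bit that is independent of $\one_K(S(x^{\{i\}}))$. For $f=\one_K\circ S$, it follows that
\[
\E_{\Sigma'}\Inf_i(f)\geq\tfrac12\P(S(\xi)\in\Sigma),\qquad i\in[n].
\]
The set $I$ in \eqref{eq:average} does not depend on $K$. Averaging \eqref{eq:average} over $\Sigma'$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:learn}}

We use the smoothing argument of \citet{FKV2020}. Write $f(x)=\sum_{B\subset[n]}\widehat f(B)\prod_{i\in B}x_i$, and let
\[
f_\gamma(x):=\sum_{B\subset[n]}(1-\gamma)^{|B|}\widehat f(B)\prod_{i\in B}x_i.
\]
This is the mean of $f$ after each coordinate of $x$ is resampled with probability $\gamma$. Since $f$ takes the values $0$ and $1$, $\E|f(\xi)-f_\gamma(\xi)|$ equals the probability in \eqref{eq:noise} with $X_i=\xi_ia_i$. It is at most $\eta/4$ if $1/\gamma=C(d/\eta+\sqrt d/\eta^2)$ with $C$ large enough.

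Let $Q$ be the part of $f_\gamma$ of degree at most $\gamma^{-1}\log(4/\eta)$. Each omitted coefficient of $f$ has been multiplied by at most $\eta/4$. Parseval's identity gives $\E|f_\gamma(\xi)-Q(\xi)|\leq\eta/4$, and the theorem follows. \qed

\appendix
\section{Additional details for the proofs of the main results}\label{app}

Here we prove Lemmas~\ref{lem:volume} and~\ref{lem:ruin} and Proposition~\ref{prop:drift}, keeping the notation of Section~\ref{sec:prelim}.

\subsection{Proof of Lemma \ref{lem:volume}}\label{app:volume}

We work in the span of $\{a_l:l\in N\}$, which we may assume to be nonzero. Choose $G\subset N$ of size $g$ to maximize $\det\sum_{l\in G}a_la_l^\top$. The maximum is positive because $g\geq d$. Fix $i\in N\setminus G$, and put
\[
B=\sum_{l\in G\cup\{i\}}a_la_l^\top,\qquad h_l=a_l^\top B^{-1}a_l,\quad l\in G\cup\{i\}.
\]
Then $\sum_lh_l\leq d$ and $\det(B-a_la_l^\top)=(1-h_l)\det B$. By maximality, $h_i$ is the smallest of these $g+1$ numbers, so $h_i\leq d/(g+1)$. For $w\in V$, the Cauchy--Schwarz inequality gives $w_i^2\leq h_i(|w_G|^2+w_i^2)$. Therefore
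\[
w_i^2\leq\frac d{g+1-d}|w_G|^2\leq\delta^2|w_G|^2,
\]
as required. \qed

\subsection{Proof of Lemma \ref{lem:ruin}}\label{app:ruin}

Let $Y$ be the symmetric compound Poisson process with generator $\cG_w$ and $Y_0=0$. Write $\psi(r)=\Psi(w/r)$ and $\sigma_r=\inf\{s:|Y_s|\geq r\}$. We start with the estimate of \citet{Pruitt1981}, in the form
\begin{equation}\label{eq:pruitt}
\frac1{9\psi(r)}\leq\E\sigma_r\leq\frac9{\psi(r)}.
\end{equation}
To verify it, let $\chi(t)=(t/r)^2\wedge9$. For $|t|<r$, the quantity $\{\chi(t+v)+\chi(t-v)\}/2-\chi(t)$ equals $(v/r)^2$ if $|v|\leq2r$ and lies in $[1,9]$ otherwise. Thus $\psi(r)\leq\cG_w\chi\leq9\psi(r)$ on $(-r,r)$. Since $\chi\leq9$ everywhere and $\chi\geq1$ outside $(-r,r)$, Dynkin's formula gives \eqref{eq:pruitt}.

Let $\tau_0=0$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|Y-Y_{\tau_k}|\geq1$. Then $T_k:=Y_{\tau_k}$ is a symmetric random walk. Let $\nu=\min\{k:|T_k|\geq b\}$. Before time $\tau_\nu$ we have $|Y|<b+1<2b$, so $\tau_\nu\leq\sigma_{2b}$. By Wald's identity and \eqref{eq:pruitt},
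\[
\E\nu\leq\frac{\E\sigma_{2b}}{\E\sigma_1}\leq\frac{81\psi(1)}{\psi(2b)}\leq324R.
\]
Hence $\P(\nu>N)\leq1/4$ for $N:=\lceil1296R\rceil\leq1297R$.

The theorem of \citet{SA1954} states that a random walk with a continuous symmetric step distribution is positive at times $1,\dots,k$ with probability $\binom{2k}k4^{-k}$. To break ties, let $T'$ be an independent Gaussian random walk. Let $A_k$ be the event that, for each $1\leq j\leq k$, either $T_j>0$, or $T_j=0$ and $T_j'>0$. Applying the theorem to $T+\zeta T'$ and letting $\zeta\downarrow0$, we get
\[
\frac1{2\sqrt k}\leq\P(A_k)=\binom{2k}k4^{-k}\leq\frac1{\sqrt{\pi k}}.
\]
If $A_{2N}$ occurs and $\max_{j\leq2N}T_j<b$, then $|T_{N+j}-T_N|<b$ for all $j\leq N$. The latter event is independent of $A_N$ and has probability at most $1/4$. Consequently,
\begin{equation}\label{eq:top}
\P\Bigl(A_{2N},\ \max_{j\leq2N}T_j\geq b\Bigr)\geq\frac1{2\sqrt{2N}}-\frac1{4\sqrt{\pi N}}\geq\frac1{5\sqrt N}\geq\frac1{200\sqrt R}.
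\end{equation}
On $[\tau_j,\tau_{j+1})$ we have $1+Y>T_j$. So on the event in \eqref{eq:top}, the process $1+Y$ enters $[b,\infty)$ before $(-\infty,0]$.

Let $\tau(t)=\inf\{s\geq0:t+Y_s\notin(0,b)\}$, and define
\[
u(t):=\E\bigl[e^{-q\tau(t)}\one\{t+Y_{\tau(t)}\geq b\}\bigr].
\]
If $t+Y$ leaves $(0,b)$ upwards and $t'>t$, then $t'+Y$ also leaves upwards, and no later. Hence $u$ is nondecreasing. Conditioning on the first jump gives $\cG_wu=qu$ on $(0,b)$, while $\cG_wu\geq0=qu$ on $(-\infty,0]$. Finally, $\tau(1)\leq\sigma_b$ and $q=c_1\psi(b)R^{-1/2}$. Therefore \eqref{eq:pruitt} and \eqref{eq:top} yield
\[
u(1)\geq\frac1{200\sqrt R}-q\,\E\sigma_b\geq\Bigl(\frac1{200}-9c_1\Bigr)R^{-1/2}=c_1R^{-1/2},
\]
which completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:drift}}\label{app:drift}

For $t\in\R$, split the increment of $\Phi$ into its even and odd parts,
\[
\varphi_0(v):=\frac{\Phi(t+v)+\Phi(t-v)}2-\Phi(t),\qquad
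\varphi_1(v):=\frac{\Phi(t+v)-\Phi(t-v)}2,
\]
and let $\omega(v):=\varphi_1(v)-\Phi'(t)v$. Then $\omega(0)=0$ and, uniformly in $t$,
\begin{equation}\label{eq:taylor}
|\varphi_0(v)|+\varphi_1(v)^2+|\omega'(v)|\leq C(v^2\wedge1).
\end{equation}
These functions act on vectors coordinatewise. We have
\[
\Phi(t-x_iw_i)-\Phi(t)=\varphi_0(w_i)-x_i\varphi_1(w_i),\qquad
x_i\lambda_i(x)=\theta_0x_i+\sum_{j=1}^J\theta_jy^j_i(x),
\]
and $\cG_w\Phi(t)=\sum_i\mu_i\varphi_0(w_i)$. By \eqref{eq:rates} and \eqref{eq:taylor}, the left-hand side in the proposition is therefore at most
\begin{equation}\label{eq:reduce}
C\varepsilon\Psi(w)+C\rho(x)+nm^{-5}+\sum_{j=1}^J\theta_j\bigl|\la y^j(x),\varphi_1(w)\ra\bigr|.
\end{equation}
Put
\[
s_j:=\sum_{i\in I_{j-1}}(w_i^2\wedge1),\qquad
\kappa_j:=\sum_{i\in G_j}(w_i^2\wedge1),\qquad
r_j(x):=\sum_{i=1}^n|z^j_i(x)|\one\{|z^j_i(x)|>\varepsilon\}.
\]
We shall show that, for each $j$, there is a set $\cE_j$ with $\P(\xi\notin\cE_j)\leq m^{-5}$ such that
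\begin{equation}\label{eq:odd}
\bigl|\la y^j(x),\varphi_1(w)\ra\bigr|\leq C\bigl\{\varepsilon s_j+\varepsilon^{-1}(\kappa_j\log m+nm^{-6})+r_j(x)\bigr\}
\end{equation}
for all $x\in\cE_j$, $w\in V$ and $t\in\R$.

This suffices. Let $\cE$ be the intersection of the sets $\cE_j$ with $\{\rho\leq nm^{-5}\}$. By Lemma~\ref{lem:invariant} and Markov's inequality, $\P(\xi\notin\cE)\leq(J+1)m^{-5}\leq m^{-4}$. By \eqref{eq:weights} and the definition of $\rho$,
\[
\sum_{j=1}^J\theta_js_j\leq2\Psi(w),\qquad
\sum_{j=1}^J\theta_j\kappa_j\leq2\delta\Psi(w),\qquad
\sum_{j=1}^J\theta_jr_j=\rho.
\]
Also $\varepsilon^{-1}\delta\log m\leq\varepsilon$ and $\varepsilon^{-1}nm^{-6}\leq nm^{-5}\leq\varepsilon p$. Hence \eqref{eq:reduce} is at most $C\varepsilon\{\Psi(w)+p\}$ on $\cE$.

To prove \eqref{eq:odd}, fix $j$ and drop it from the notation, so that $G=G_j$, $I=I_j$, $s=s_j$, $\kappa=\kappa_j$, and so on. We restrict all vectors to $N=G\cup I$ and denote the restriction of $V$ by $V_N$. Then $y(x)\perp V_N$ by \eqref{eq:orth}. The plan is to show that, modulo $V_N$ and a small error, $\varphi_1(w)$ lies in one of a few subspaces of low dimension.

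\smallskip\noindent{\it (i) Approximation of $w$.}
By \eqref{eq:dominate}, for each $i\in I$ the map $w_G\mapsto w_i$, $w\in V$, is a well-defined linear functional of norm at most $\delta$. So there is $v_i\in\R^G$ with $|v_i|\leq\delta$ and $w_i=\la v_i,w_G\ra$ for all $w\in V$. For $i\in G$, the same identity holds with $v_i=e_i$. For $U\subset N$, let
\[
\Lambda_U:=\spn\{v_i:i\in U\},\qquad
E_U:=\bigl\{(\la v_i,v\ra)_{i\in N}:v\in\Lambda_U\bigr\},
\]
so that $\dim E_U\leq|U|$. We claim that for each $w\in V$ there are $U\subset N$ with $|U|\leq\kappa$ and $\widetilde w\in E_U$ such that
\begin{equation}\label{eq:approx}
|w_i-\widetilde w_i|\leq\delta\ \text{ on }I,\qquad
w_i=\widetilde w_i\ \text{ and }\ |w_i|>1\ \text{ on }G\cap U,\qquad
|w_i|\leq1\ \text{ on }G\setminus U.
\end{equation}
We select $U$ greedily, as in matching pursuit \citep{MZ1993}. At every stage, let $u$ be the component of $w_G$ orthogonal to $\Lambda_U$. Start from $U=\{i\in G:|w_i|>1\}$, for which $|U|+|u|^2=\kappa$. If $|\la v_i,u\ra|>\delta$ for some $i\in I$, add $i$ to $U$. This lowers $|u|^2$ by at least $\la v_i,u\ra^2/|v_i|^2>1$, so $|U|+|u|^2\leq\kappa$ remains true. When no such $i$ is left, $\widetilde w_i:=\la v_i,w_G-u\ra$ satisfies \eqref{eq:approx}.

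\smallskip\noindent{\it (ii) A finite family of subspaces.}
Let $\zeta=1/\lceil\delta^{-3}\rceil$ and $\widehat\Phi(t)=\Phi(\zeta\lfloor t/\zeta\rfloor)$. For any $U\subset N$, $\widetilde w\in E_U$ and $t\in\R$, define
\[
T:=(G\cap U)\cup\{i\in I:|\widetilde w_i|>2\delta\},\qquad
\widehat\varphi_i:=\frac{\widehat\Phi(t+\widetilde w_i)-\widehat\Phi(t-\widetilde w_i)}2\,\one\{i\in T\}.
\]
Let $L$ be the orthogonal projection onto $V_N^\perp$ of the span of $\widehat\varphi$ and $\{v_T:v\in E_U\}$. Denote by $\cF_\ell$ the family of all subspaces $L$ that arise with $|U|=\ell$. It does not depend on $x$. If $\ell=0$, then $T$ is empty and $L=\{0\}$. If $\ell\geq1$, then $\dim L\leq\ell+1\leq2\ell$.

Fix $U$ of size $\ell\geq1$. The pair $(T,\widehat\varphi)$, and hence $L$, is determined by the signs of the affine functions
\[
\widetilde w_i\pm2\delta,\qquad t\pm\widetilde w_i-k\zeta,\qquad i\in N,\quad1\leq k\leq1/\zeta,
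\]
of $(t,\widetilde w)\in\R\times E_U$. There are at most $2n+2n/\zeta\leq mn$ of these. By the standard count of the faces of a hyperplane arrangement, $M$ affine functions on a space of dimension at most $D\leq M$ have at most $\sum_{k\leq D}2^k\binom Mk\leq(2eM/D)^D$ sign patterns in $\{-,0,+\}^M$. Taking $D=2\ell$, we obtain
\[
|\cF_\ell|\leq\binom n\ell\Bigl(\frac{emn}\ell\Bigr)^{2\ell}\leq\Bigl(\frac{emn}\ell\Bigr)^{3\ell}.
\]

In the unit sphere of each $L\in\cF_\ell$, choose a $1/2$-net with at most $5^{2\ell}$ points. For large $m_0$, these nets contain at most $(mn/\ell)^{4\ell}$ points in all. The linear map $x\mapsto y(x)$ has norm at most $2$, so Hoeffding's inequality gives $\P(\la y(\xi),v\ra>\tau)\leq e^{-\tau^2/8}$ for every unit vector $v$ and $\tau>0$. Take $\tau_\ell^2=80\ell\log(mn/\ell)$. Let $\cE_j$ be the set of $x$ such that, for every $\ell\geq1$, $\la y(x),v\ra\leq\tau_\ell$ at all net points $v$ associated with $\cF_\ell$. Then
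\[
\P(\xi\notin\cE_j)\leq\sum_{\ell=1}^n(mn/\ell)^{-6\ell}\leq\sum_{\ell\geq1}m^{-6\ell}\leq m^{-5}.
\]
For $x\in\cE_j$, the projection of $y(x)$ onto any $L\in\cF_\ell$ has norm at most $2\tau_\ell$. The inequality $\log v\leq v$ gives $\ell\log(mn/\ell)\leq7\ell\log m+nm^{-6}$. Hence, for all $\ell\geq0$,
\begin{equation}\label{eq:subspace}
|\la y(x),v\ra|\leq C(\ell\log m+nm^{-6})^{1/2}|v|,\qquad x\in\cE_j,\quad v\in L\in\cF_\ell.
\end{equation}

\smallskip\noindent{\it (iii) Proof of \eqref{eq:odd}.}
Fix $x\in\cE_j$, $w\in V$ and $t\in\R$. Take $U$ and $\widetilde w$ from (i), and the corresponding $T$, $\widehat\varphi$ and $L$ from (ii). Write
\[
\varphi_1(w)=v+\Delta,\qquad v:=\Phi'(t)(w-\widetilde w_T)+\widehat\varphi.
\]
We bound the coordinates of $\Delta$ by means of \eqref{eq:taylor} and \eqref{eq:approx}.

If $i\in T$, then $|w_i|>\delta\geq|w_i-\widetilde w_i|$, and
\[
|\Delta_i|\leq|\omega(w_i)-\omega(\widetilde w_i)|+|\varphi_1(\widetilde w_i)-\widehat\varphi_i|
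\leq C\delta(w_i^2\wedge1)+C\delta^3\leq C\delta(w_i^2\wedge1).
\]
If $i\notin T$, then $|\Delta_i|=|\omega(w_i)|\leq C|w_i|^3$. Here $|w_i|\leq3\delta$ when $i\in I$, and $|w_i|\leq1$ when $i\in G$. In every case $|\Delta_i|\leq C(w_i^2\wedge1)$, and an extra factor $\delta$ is present on $I$. Thus
\begin{equation}\label{eq:Delta}
\sum_{i\in N}|\Delta_i|\leq C(\delta s+\kappa),\qquad\max_{i\in N}|\Delta_i|\leq C,\qquad|v|\leq|\varphi_1(w)|+|\Delta|\leq C\sqrt s.
\end{equation}
Since $|y_i|\leq2+|z_i|\one\{|z_i|>\varepsilon\}$, the first two bounds give
\[
|\la y(x),\Delta\ra|\leq C\{\delta s+\kappa+r(x)\}.
\]
The projection of $v$ onto $V_N^\perp$ belongs to $L$, has norm at most $|v|$, and has the same inner product with $y(x)$ as $v$. As $|U|\leq\kappa$, \eqref{eq:subspace} and \eqref{eq:Delta} yield
\[
|\la y(x),v\ra|\leq C\sqrt{s(\kappa\log m+nm^{-6})}\leq C\bigl\{\varepsilon s+\varepsilon^{-1}(\kappa\log m+nm^{-6})\bigr\}.
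\]
Adding the last two estimates proves \eqref{eq:odd}, and with it the proposition. \qed

\end{document}
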